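# A short proof of Saroglou's non-existence theorem for the $L_p$-Minkowski problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saroglou proved that, for $p<1$, the uniform measure on a great subsphere of any dimension is not the $L_p$-surface area measure of a convex body. We give a proof in two short steps: integrate the outer normals along which the support function vanishes, and reflect in the hyperplane orthogonal to the resulting vector. The first step also leads to a counterexample with four atoms to a conjecture of Bianchi, Böröczky, Colesanti and Yang.

## 1. Introduction

A *convex body* is a compact convex set $K\subset\mathbb R^n$ with non-empty interior. As usual in the $L_p$-Minkowski problem, and as in the proof in [7], bodies contain the origin, possibly on the boundary. The support function $h_K(v)=\max_{x\in K}\langle x,v\rangle$ is therefore non-negative.

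The *surface area measure* $S_K$ is the finite Borel measure on $\mathbb S^{n-1}$ obtained by pushing forward $\mathcal H^{n-1}|_{\partial K}$ under the outer unit normal $\nu$, which is defined almost everywhere. For $p<1$, the *$L_p$-surface area measure* is given by
$$dS_p(K,\cdot)=h_K^{1-p}\,dS_K .$$

**Theorem 1** (Saroglou [7, Theorem 1.3]). *Let $p<1$ and let $H\subset\mathbb R^n$ be a linear subspace of dimension $k$, where $1\le k\le n-1$. Let $\mu_H$ be the measure on $\mathbb S^{n-1}$ given by $\mu_H(\omega)=\mathcal H^{k-1}(\omega\cap H)$. Then no convex body $K$ in $\mathbb R^n$ satisfies $S_p(K,\cdot)=\mu_H$.*

### Previous results

Let $0<p<1$. Chen, Li and Zhu [4] proved that every finite Borel measure on $\mathbb S^{n-1}$ that is not concentrated on a proper subspace is an $L_p$-surface area measure. Bianchi, Böröczky, Colesanti and Yang [1] extended this to non-zero finite measures whose support has positive hull different from its linear hull. They conjectured that the only non-zero exceptions are measures whose support is a pair of antipodal points. The conjecture holds in the plane [3, 4]. Theorem 1 disproves it for $n\ge3$. The case $k=1$ of Theorem 1 is already in [1].

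The only earlier proof of the full theorem that I know is Saroglou's. It contradicts the fact that $S_K$ has its barycentre at the origin, using four auxiliary results:

- **(a)** a strict integral inequality for negative powers of a support function, proved by reflection, polar coordinates, Fubini's theorem and an analysis of equality [7, Lemma 3.1];
- **(b)** the existence, for a closed convex cone that is not a subspace, of an outer unit normal whose negative lies in the cone [7, Proposition 3.2];
- **(c)** the representation of $K$ as the intersection of its supporting half-spaces with normals in the support of $S_K$ [7, Lemma 3.3];
- **(d)** the construction of a test direction, by writing $K$ as the intersection of a cone and a cylinder, applying a separation theorem, projecting the cone onto $H$, applying (b) and lifting back to $\mathbb R^n$ [7, Lemma 3.4].

Shorter arguments for close relatives of (a) and (b) occur in Guan and Ni's proof that the entropy point of a convex body is an interior point [5, Lemma 2.4 of the arXiv version]. Substituting them would shorten Saroglou's proof but would leave all four steps in place.

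### What is new

The proof below uses an explicit test direction,
$$u=\int_{\{h_K=0\}}v\,dS_K(v).$$
This vector automatically lies in $H$ and is an outer normal to $K$ at the origin. Steps (b), (c) and (d) become unnecessary. Of (a), only the non-strict inequality is needed, and it follows directly from one reflection. The barycentre condition is used as in [7], and the reflection comparison comes from [5, 7]. The simplification lies in the choice of $u$.

Saroglou [7, Section 1] suggested that the conjecture of [1] might still hold for finitely supported measures. In Section 3, which is not needed for Theorem 1, the same vector shows that it does not.

## 2. Proof of Theorem 1

We use two elementary facts about a convex body $K$.

- **(F1)** $\int_{\mathbb S^{n-1}}v\,dS_K(v)=0$.
- **(F2)** $S_K$ is not concentrated on a proper subspace.

Both follow from the divergence theorem, which gives, for every unit vector $e$,
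$$\int_{\partial K}\langle e,\nu\rangle\,d\mathcal H^{n-1}=0,
\qquad
\int_{\partial K}\langle e,x\rangle\langle e,\nu\rangle\,d\mathcal H^{n-1}=\operatorname{vol}(K)>0 .$$

Write $h=h_K$, $S=S_K$ and $\mu=\mu_H$, and suppose that $h^{1-p}\,dS=d\mu$.

**Step 1: the vector $u$.** Let $Z=\{v\in\mathbb S^{n-1}:h(v)=0\}$. Since $p<1$, we have $\mu(Z)=0$. Outside $Z$ we have $dS=h^{p-1}\,d\mu$, so $h^{p-1}$ is $\mu$-integrable. Also $S(Z)>0$, since otherwise $S$ would be concentrated on $H$, contrary to (F2). By (F1),
$$u:=\int_Z v\,dS(v)=-\int_{\mathbb S^{n-1}\cap H}v\,h(v)^{p-1}\,d\mu(v).\tag{1}$$
The right-hand side lies in $H$. For $x\in K$ and $v\in Z$ we have $\langle x,v\rangle\le h(v)=0$, with strict inequality if $x$ is an interior point of $K$. Integrating over $Z$ gives $\langle x,u\rangle\le0$, again with strict inequality at interior points because $S(Z)>0$. Hence
$$u\in H\setminus\{0\},\qquad \langle x,u\rangle\le0\quad\text{for all }x\in K.\tag{2}$$

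**Step 2: reflection in $u^\perp$.** Since $u\in H$, the reflection
$$v\mapsto v'=v-\frac{2\langle u,v\rangle}{|u|^2}\,u$$
maps $H$ onto itself, so it preserves $\mu$. If $\langle u,v\rangle>0$, then (2) gives $\langle x,v\rangle\le\langle x,v'\rangle$ for all $x\in K$, and so $h(v)\le h(v')$. Take the inner product of (1) with $-u$, and pair $v$ with $v'$. Since $\langle u,v'\rangle=-\langle u,v\rangle$ and $p-1<0$, we obtain
$$-|u|^2=\int\langle u,v\rangle\,h(v)^{p-1}\,d\mu(v)
=\int_{\{\langle u,v\rangle>0\}}\langle u,v\rangle\Bigl(h(v)^{p-1}-h(v')^{p-1}\Bigr)\,d\mu(v)\ \ge\ 0 .$$
This contradicts $u\neq0$. $\qquad\blacksquare$

**Remark.** The only properties of $\varphi(t)=t^{1-p}$ that we used are that $\varphi:[0,\infty)\to[0,\infty)$ is non-decreasing and vanishes exactly at $0$. Replacing $h^{p-1}$ by $1/\varphi(h)$ shows that $\varphi(h_K)\,dS_K=d\mu_H$ has no solution for any such $\varphi$.

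## 3. A by-product: finitely supported counterexamples

A measure on $\mathbb S^{n-1}$ is *even* if it is invariant under $v\mapsto-v$. When $\dim H=2$, evenness can replace uniformity. The body is not assumed to be symmetric.

**Theorem 2.** *Let $p<1$ and $n\ge3$. Let $\mu$ be an even finite Borel measure on $\mathbb S^{n-1}$ that is concentrated on a two-dimensional subspace $H$. Then no convex body $K$ in $\mathbb R^n$ satisfies $S_p(K,\cdot)=\mu$.*

*Proof.* Suppose that such a body $K$ exists. Step 1 used only that $\mu$ is concentrated on the proper subspace $H$, so (1) and (2) hold. By (2), $u/|u|\in Z$. Since $\mu$ is even and $\mu(Z)=0$, it has no mass at $\pm u/|u|$.

Choose a unit vector $w\in H$ orthogonal to $u$, and put
$$A=\{v\in\mathbb S^{n-1}\cap H:\langle w,v\rangle>0\},\qquad D(v)=h(v)^{p-1}-h(-v)^{p-1}.$$
The function $D$ is defined $\mu$-almost everywhere and is $\mu$-integrable. Pairing $v$ with $-v$ in (1) gives $\int_A vD(v)\,d\mu(v)=-u$.

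Write each $v\in A$ as $v=s(w+tu)$, with $s=s(v)>0$ and $t=t(v)\in\mathbb R$. Comparing the coefficients of $w$ and $u$ yields
$$\int_A sD\,d\mu=0,\qquad\int_A stD\,d\mu=-1.\tag{3}$$
In particular, $D$ takes each of the two signs on a subset of $A$ of positive measure.

By (2), $h(y+ru)\le h(y)$ for all $y\in\mathbb R^n$ and $r\ge0$. Hence the continuous function
$$g(t)=h(-w-tu)-h(w+tu)$$
is non-decreasing on $\mathbb R$. Since $h$ is positively homogeneous and $p-1<0$, the numbers $D(v)$ and $g(t(v))$ have the same sign. Thus $g$ takes both signs, so $g(t_0)=0$ for some $t_0$. Monotonicity now gives $(t-t_0)D\ge0$ almost everywhere on $A$. By (3),
$$0\le\int_A s(t-t_0)D\,d\mu=-1,$$
a contradiction. $\qquad\blacksquare$

In particular, for every $n\ge3$ and every $p<1$, the measure
$$\delta_{e_1}+\delta_{-e_1}+\delta_{e_2}+\delta_{-e_2},$$
where $e_1,e_2$ are orthonormal, is not an $L_p$-surface area measure. So the conjecture of [1] fails even for finitely supported measures. To my knowledge this is new in the range $0<p<1$ of the conjecture. For $p=0$, restrictions on the masses of antipodal points were already found by Böröczky and Hegedűs [2].

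Haberl, Lutwak, Yang and Zhang [6] proved that, for $0<p<1$, every even finite Borel measure not concentrated on a proper subspace is the $L_p$-surface area measure of an origin-symmetric convex body. Together with Theorem 2, this settles existence for even data in dimension three, with arbitrary bodies allowed as solutions.

**Corollary 3.** *Let $0<p<1$. An even finite Borel measure on $\mathbb S^2$ is the $L_p$-surface area measure of a convex body in $\mathbb R^3$, symmetric or not, if and only if it is not concentrated on a great circle.*

## References

[1] G. Bianchi, K. J. Böröczky, A. Colesanti and D. Yang, *The $L_p$-Minkowski problem for $-n<p<1$*, Adv. Math. 341 (2019), 493–535. arXiv:1710.04401.

[2] K. J. Böröczky and P. Hegedűs, *The cone volume measure of antipodal points*, Acta Math. Hungar. 146 (2015), 449–465.

[3] K. J. Böröczky and H. T. Trinh, *The planar $L_p$-Minkowski problem for $0<p<1$*, Adv. in Appl. Math. 87 (2017), 58–81. arXiv:1610.07067.

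[4] S. Chen, Q.-R. Li and G. Zhu, *On the $L_p$ Monge–Ampère equation*, J. Differential Equations 263 (2017), 4997–5011.

[5] P. Guan and L. Ni, *Entropy and a convergence theorem for Gauss curvature flow in high dimension*, J. Eur. Math. Soc. 19 (2017), 3735–3761. arXiv:1306.0625.

[6] C. Haberl, E. Lutwak, D. Yang and G. Zhang, *The even Orlicz Minkowski problem*, Adv. Math. 224 (2010), 2485–2510.

[7] C. Saroglou, *A non-existence result for the $L_p$-Minkowski problem*, arXiv:2109.06545 (2021).
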